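# Entropy, Resampling, and Self-Improving Convex Hulls in Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A self-improving algorithm is given for the convex hull of $n$ points in $\mathbb R^3$, where each point is drawn independently from its own unknown density. For any fixed $\varepsilon\in(0,1)$, the algorithm trains on $O(n^\varepsilon)$ inputs and builds a data structure of size $O(n^{1+\varepsilon})$. It then computes the hull of a new input in expected time $O(\mathrm{OPT}/\varepsilon)$, where $\mathrm{OPT}$ is the least expected depth of any multilinear decision tree for the problem under the same distribution. The best previously published bound applies only in the plane and has an extra $n\log\log n$ term. The algorithm locates each point in a partition of low entropy, and decides when to stop by resampling the input conditionally on what it has seen.

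## 1 Introduction

The convex hull problem in $\mathbb R^3$ asks for the facets of the smallest convex set containing $n$ given points. Preparata and Hong [21] solved it in $O(n\log n)$ time, which is optimal in the worst case. Clarkson and Shor [14] obtained $O(n\log h)$ expected time for hulls with $h$ vertices. Afshani, Barbay, and Chan [1] gave an algorithm that is optimal for every point set presented in random order. In particular, it is optimal whenever the points are independent and *identically* distributed.

Ailon *et al.* [3] introduced a more demanding model. Here the $i$th input item comes from its own unknown distribution $D_i$, independently of the other items. A *self-improving algorithm* sees some training inputs, and must afterwards match, up to a constant factor, the best algorithm designed for $D=\prod_iD_i$. Ailon *et al.* achieved this for sorting and planar Delaunay triangulation, using $O(n^\varepsilon)$ training inputs and $O(n^{1+\varepsilon})$ space, with a factor $1/\varepsilon$ in the running time. Later work allowed certain dependent inputs [10, 11].

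For those problems the entropy of the output determines the optimal cost. Convex hulls are different, because a point that never appears in the output can still be expensive to rule out. Clarkson, Mulzer, and Seshadhri [13] therefore compared their algorithms directly with decision trees. They obtained an optimal algorithm for planar maxima, and a planar convex hull algorithm with expected time $O(\mathrm{OPT}+n\log\log n)$. Their benchmark is a linear comparison tree that certifies its output. To our knowledge, no comparable result has been obtained in three dimensions.

Here we settle the three-dimensional problem for distributions with densities. We achieve expected time $O(\mathrm{OPT}/\varepsilon)$, with no additive loss and with the training and space bounds above. The densities are arbitrary. The benchmark is the multilinear decision tree model of [1], which includes orientation tests and comparisons with arbitrary planes. The competing tree may have any size and need not produce a certificate. Our constants are very large and have not been optimized.

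The algorithm keeps each point in a cell that it refines on demand. Ideally it would stop refining as soon as the cell lies inside the hull, but the hull is not yet known. We therefore test the cell against *ghost inputs*, in which each unresolved point is replaced by a stored sample from its current cell. Given what the algorithm knows, the ghosts and the true input are exchangeable. This implies both that little refinement is wasted and that the number of undecided points falls geometrically.

Our lower bound uses a method that Collette *et al.* [15] applied to planar point location: view the leaves of a decision tree as simple cells, and compare their entropy with that of one fixed partition that such cells rarely cross. Partition trees play this role in [1, 4]. The reduction to tests on single points extends one in [13].

Section 2 fixes notation and lists the results we use. Section 3 develops operations on polytopes whose cost is sublinear for small batches. Section 4 constructs the partitions and bounds their cost by $\mathrm{OPT}$. Section 5 gives the algorithm and its analysis.

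## 2 Preliminaries

**Inputs.** The input is $P=(p_1,\dots,p_n)$, where the $p_i$ are independent and $p_i$ has an absolutely continuous distribution $D_i$. We write $\mu=\sum_iD_i$, and $P_{-i}$ for $P$ without $p_i$. Events of probability zero are ignored. Algorithms run on a real RAM with random bits and no floor function. Logarithms are binary, and $n$ is large in terms of $\varepsilon$. Hidden constants do not depend on $D$ or $\varepsilon$.

**Decision Trees.** Fix a constant $q\ge4$. A *multilinear decision tree* branches on signs of polynomials that involve at most $q$ input points and are affine in each of them. Each leaf lists the facets of the hull as triples of indices. The tree must be correct on every input in general position. We let $\mathrm{OPT}$ be the infimum of the expected depth under $D$. A point that is never tested could be moved to change the answer, so $\mathrm{OPT}=\Omega(n)$.

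We write $\operatorname{Ent}(Y)$ for the entropy of a discrete variable $Y$. If $Y$ is determined by a sequence of binary decisions, then $\operatorname{Ent}(Y)$ is at most their expected number.

**Polytopes.** Polytopes are convex and are given with their boundary structure. Degeneracies among constructed objects are removed by symbolic perturbation, and sets of constant size are handled by brute force. For a facet $f$, let $f^+$ be the open halfspace that is bounded by its plane and misses the polytope. Points of $f^+$ are *beyond* $f$. The support function of a set $S$ is $h_S(u)=\max_{p\in S}p\cdot u$. A *simplex* is an intersection of at most four closed halfspaces, and may be unbounded. A plane *crosses* a set if it meets its interior.

**Tools.** We use the following results.

- **(T1)** The hull of the union of two polytopes can be computed in linear time [8].
- **(T2)** Given a polytope, the hull of any subset of its vertices can be computed in expected time linear in the size of the polytope [9].
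- **(T3)** A polytope with vertex set $V$ has an *inner hierarchy* $V=V^0\supset V^1\supset\cdots$, computable with all its hulls in linear time [16]. Here $|V^\ell|=O(1+\alpha^\ell|V|)$ for a constant $\alpha<1$. Each step deletes pairwise nonadjacent vertices of bounded degree. Each new facet has one deleted vertex beyond it, and stores it. By polarity, a polytope $W$ also has an *outer hierarchy* $W=W^0\subset W^1\subset\cdots$. We obtain $W^\ell$ from $W^{\ell+1}$ by cutting off disjoint caps, each leaving a facet of constant size. Each vertex that is cut off stores its cap.
- **(T4)** An absolutely continuous probability measure on $\mathbb R^3$ can be cut into eight equal parts by three planes [18]. For $N$ points, three planes leaving at most $N/8$ in each open octant can be found in polynomial time [23]. No plane crosses all eight octants.
- **(T5)** For $N$ points and $1\le z\le N$, one can find in polynomial time $O(N/z)$ open halfspaces, each containing $O(z)$ of the points, whose union contains every nonvertical open halfspace with at most $z$ of the points. This is the dual form of the shallow cutting lemma [20, 7].
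- **(T6)** Take $N\le n^{O(1)}$ independent samples from a distribution and a family of sets of constant VC-dimension. With probability $1-n^{-5}$, every set in the family has empirical frequency within $O(\sqrt{p\log n/N}+\log n/N)$ of its probability $p$ [22].

We also use linear-space structures for planar point location in logarithmic time [19], and for three-dimensional halfspace reporting in logarithmic time plus the output size [2].

## 3 Batched Operations on Polytopes

The algorithm will process many batches of decreasing size, and cannot spend $\Theta(n)$ time on each. This section shows how to handle a batch of size $m$ in time roughly $m^\beta n^{1-\beta}$, for a constant $\beta>0$.

### 3.1 Witnesses

*Witnesses* for a point $x$ in a polytope $W$ are at most four vertices of $W$ whose hull contains $x$. The material in this subsection follows Chan's intersection algorithm [6].

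Suppose $x$ has witnesses in $W^{\ell+1}$. A *descent step* takes $O(1)$ time and finds either witnesses for $x$ in $W^\ell$ or a facet of $W^\ell$ that $x$ is beyond. Any cap containing $x$ contains a witness, so we first test those caps. If $x$ is in none of them, take as candidates the surviving witnesses and the vertices of the facets left by those caps.

The point $x$ lies in the hull of the candidates. Otherwise some linear function is larger at $x$ than at every candidate. Some witness $w$ has at least the value of $x$, so $w$ was cut off. The segment $xw$ then meets the facet left by the cap of $w$ at a point of at least that value, a contradiction. Carathéodory's theorem reduces the candidates to four.

**Lemma 1.** *Given polytopes $X$ and $W$, the following can be done in linear time.*

*(a) Compute $X\cap W$, with witnesses in $X$ and in $W$ for each of its vertices.*

*(b) If $X\subseteq W$, find for each facet $g$ of $W$ at most four facets $f$ of $X$ whose halfspaces $f^+$ cover $g^+$.*

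*Proof.* For (a), solve the problem recursively for $X^1$ and $W^1$. Triangulate $X^1\cap W^1$ into linearly many tetrahedra on its vertices. Each tetrahedron lies in the hull of 16 known vertices of $W^1$, so it meets at most 16 known caps, and likewise for $X^1$. Clip each tetrahedron by these caps and glue the pieces to obtain $X\cap W$. Every resulting vertex lies in a known tetrahedron. This gives it witnesses in $X^1$ and $W^1$, and a descent step finishes the job. The sizes decrease geometrically along the recursion.

Part (b) is part (a) applied to the polars about an interior point of $X$. ∎

### 3.2 Membership Tests

The next lemma tests points against the hull of several polytopes without building that hull. Its iteration is borrowed from Clarkson's linear programming algorithm [12].

**Lemma 2.** *There is a constant $\beta\in(0,1/4]$ with the following property. Suppose we have inner hierarchies for $t$ polytopes with vertex sets $V_1,\dots,V_t$ of total size $O(n)$. Suppose we also have $g$ test polytopes with $m=O(n)$ vertices in total. Then we can decide which test vertices lie in $\operatorname{conv}\bigcup_eV_e$ in time*
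$$O(t^2m^\beta n^{1-\beta}+m\log g).$$

*Proof.* We first note two properties of an inner hierarchy. Here $C$ is a suitable constant.

First, the points of $V$ beyond a facet $f$ of level $\ell$ can be listed in $O(C^\ell)$ time. If $f$ is also a facet of level $\ell-1$, we recurse on it. Otherwise exactly one vertex $w$ of level $\ell-1$ is beyond $f$. The part of the tangent cone at $w$ that is beyond $f$ lies in $\operatorname{conv}V^{\ell-1}$. Since $V$ is in convex position, every other point of $V\cap f^+$ is beyond one of the $O(1)$ facets at $w$. We recurse on these.

Second, for $S\subseteq V$, the hull of some subset of $V$ containing $V^\ell\cup S$ can be built in $O(|V^\ell|+C^\ell|S|)$ time. To do so, close $S$ under the following rule: with each vertex outside $V^\ell$, include the neighbours it had when it was deleted. Then insert these vertices into $\operatorname{conv}V^\ell$ in reverse order of deletion. Each insertion reverses a recorded deletion and takes $O(1)$ time.

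Now fix $\ell$ and start with $U_e=V_e^\ell$. Perform five iterations of the following steps.

1. Compute $W=\operatorname{conv}\bigcup_eU_e$ by (T1), and its outer hierarchy.
2. For each test polytope, say with $m'$ vertices, take the first level of that hierarchy of size $O(m')$ and apply Lemma 1(a). Follow each test vertex inside that level by descent steps. This decides membership in $W$. Let $\Phi$ consist of the facets of $W$ whose planes bound one of the chosen levels or were returned by a descent step. Then $|\Phi|=O(m)$, and every test vertex outside $W$ is beyond a member of $\Phi$.
3. For each $e$, use Lemma 1(b) on $\operatorname{conv}V_e^\ell\subseteq W$ and the first property to list the points of $V_e$ beyond members of $\Phi$. Add them to $U_e$ using the second property.

Suppose a test vertex $x$ lies in the hull of four points of $\bigcup_eV_e$. If $x\notin W$, then $x$ is beyond a member of $\Phi$, and so is one of the four points. That point is not in $W$, and step 3 adds it. Hence $x\in W$ in the fifth iteration, whose answers are therefore correct.

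Throughout, $W$ has size $O(\alpha^\ell n+tC^{2\ell}m)$ and also $O(n)$. By concavity, the descents cost $O(m\log(2+gn/m))$. Everything else costs $O(t^2(\alpha^\ell n+C^{2\ell}m))$. Choosing $\ell$ to balance these two terms proves the lemma. ∎

### 3.3 Hulls of Located Points

Let $K$ be a simplicial polytope with $\nu$ vertices. Its normal cones subdivide the sphere of directions. Triangulate this subdivision by diagonals into $O(\nu)$ spherical *triangles*. The corners of a triangle $\sigma$ are the normals of three facets of $K$. A point *conflicts* with $\sigma$ if it is beyond one of these facets. Equivalently, $p\cdot u>h_K(u)$ for some $u\in\sigma$. We write $S_\sigma$ for the points of $S$ that conflict with $\sigma$.

**Lemma 3.** *The polytope $K$ can be preprocessed in polynomial time and $O(\nu\log\nu)$ space to support the following operations.*

*(a) Given a set $S$ of $m$ vertices of $K$, construct a polytope of size $O(m)$ whose vertices include $S$, in time $O(m\log(2+\nu/m))$.*

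*(b) Suppose $\nu=O(n)$. Given a set $S$ of $m\le n$ points, each with a facet of $K$ that it is beyond, construct $\operatorname{conv}S$ in expected time $O(\kappa^2m^{1/4}n^{3/4})$, where $\kappa=1+\frac1n\sum_\sigma|S_\sigma|^6$.*

*Proof.* The adjacency graph of the triangles is planar and has degree three. For each power of two $r$, choose a nonempty set of $O(1+\nu/\sqrt r)$ *separator* triangles whose removal leaves components of at most $r$ triangles [17]. Once $r$ exceeds the number of triangles, one separator suffices, so only $O(\log\nu)$ choices are stored.

A *region* is a component or a single separator. For a region $a$, let $N_a$ consist of the separators that equal $a$ or share an edge with it. These cover the boundary of $a$, and each separator belongs to at most four sets $N_a$. Let $B_a$ consist of the vertices of the facets at the corners of the triangles in $N_a$, and put $B=\bigcup_aB_a$. For each region, store a point location structure and a structure that reports the triangles of $N_a$ in conflict with a query point. By polarity, the latter is a halfspace reporting structure.

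We assign points to regions as follows. In case (a), each vertex has one designated triangle in its normal cone, and $S_a$ holds the points of $S$ whose designated triangle is in $a$. In case (b), $S_a$ holds the points that conflict with a triangle of $a$ or $N_a$. The triangles in conflict with a point form a connected set. Starting from its given facet, we can therefore find all its regions by a graph search, with one reporting query per region.

We claim that
$$p\cdot u<h_{B_a}(u)\qquad\text{for all }u\in a\text{ and }p\in(B\cup S)\setminus(B_a\cup S_a).$$
The function $\psi(u)=p\cdot u-h_{B_a}(u)$ is concave and positively homogeneous. On the triangles of $N_a$, all extreme vertices of $K$ belong to $B_a$ and $p$ has no conflict. So $\psi<0$ there, and in particular on the boundary of $a$. On the other hand, $p\cdot u'\ge h_K(u')$ for some $u'$ in a triangle outside $a$, and thus $\psi(u')\ge0$. Suppose $\psi(u)\ge0$ for some $u\in a$. Then $u\ne-u'$, since $B_a$ has positive width. By concavity $\psi\ge0$ on the short arc from $u$ to $u'$. This arc meets the boundary of $a$, a contradiction.

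Consequently, $\operatorname{conv}(B\cup S)$ and $\operatorname{conv}(B_a\cup S_a)$ have the same facets with normals in $a$. We compute each local hull, keep these facets, and assemble them by radix sorting. With $w_a=|B_a|+|S_a|$, this produces $\operatorname{conv}(B\cup S)$ in time
$$O\Big(\sum_aw_a\log(r+w_a)\Big).\tag{1}$$

For (a), take $r=\Theta((\nu/m)^2)$. Then $\sum_aw_a=O(m)$ and $w_a=O(r)$, which gives the bound.

For (b), take $r=\Theta((n/m)^4)$, so that there are $O(1+m^2/n)$ separators. A point that conflicts with no separator belongs to only one $S_a$. By Cauchy–Schwarz, the sum of $|S_\sigma|$ over the separators is $O(m\sqrt\kappa)$; when $m^2<n$ this is immediate. Hence $\sum_aw_a=O(m\sqrt\kappa)$. Cauchy–Schwarz also gives $\sum_aw_a^2=O(r\kappa n)$. By Jensen's inequality, (1) is
$$O(m\sqrt\kappa\log(2\kappa n/m))=O(\kappa\sqrt{mn}).$$

Use (T2) to extract the hull of those points of $S$ that are vertices of $\operatorname{conv}(B\cup S)$. Remove them from $S$ and repeat, choosing $r$ afresh. Each repetition removes the farthest remaining point beyond each facet of $K$. A point still present at the start of repetition $t$ is therefore beyond a facet that originally had at least $t$ points beyond it. The number of such points is thus $m_t\le\min\{m,\kappa nt^{-5}\}$, and the total time is
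$$\sum_tO(\kappa\sqrt{m_tn})=O\Big(\kappa^{5/4}m^{1/4}n^{3/4}\sum_tt^{-5/4}\Big).$$
Finally, merge the extracted hulls from last to first by (T1), in time $O(\sum_tm_t)$. ∎

## 4 Low-Entropy Partitions

We now build a search tree for each input point and a short sequence of polytopes shared by all points. We then show that searching these trees would cost $O(\mathrm{OPT})$ if we knew when to stop. Each construction uses fresh training inputs. Until the proof of Theorem 1, we assume that the estimates from (T6) hold, and we regard the objects of this section as fixed.

### 4.1 The Trees $T_i$

Take $\lceil n^{\varepsilon/2}\rceil$ samples of $p_i$ and put $\eta=n^{-\varepsilon/5}$. By (T6), the samples estimate the probability of every intersection of seven halfspaces to within $\eta/2$.

The nodes of $T_i$ are simplices, called *cells*, and the root is $\mathbb R^3$. To split a cell, apply (T4) to its samples and triangulate its intersection with each octant. This gives at most $C_0$ children, for a constant $C_0$. Let $J$ be the largest integer with $C_0^{2^J}\le n^{\varepsilon/10}$, so that $2^J=\Theta(\varepsilon\log n)$. A cell is a leaf if it has depth $2^J-1$, or if it is *light*, meaning that its empirical probability is below $100\eta$.

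The tree has at most $n^{\varepsilon/10}$ nodes, and its light leaves have total probability $O(n^{-\varepsilon/10})$. An internal cell has probability at least $99\eta$, and each octant receives at least a tenth of it. Therefore, for every plane and every $d$,
$$\Pr(p_i\text{ lies in a cell of depth }d\text{ crossed by the plane})\le0.9^d.\tag{2}$$

For $0\le j\le J$, let $\Delta_i^j$ be the cell of depth $2^j-1$ containing $p_i$, or the leaf containing $p_i$ if that comes first. We call $j$ the *rank*.

### 4.2 The Cores $K_k$

For each power of two $k\le30\log\log n$, we build a polytope $K_k$, called a *core*, with three properties:

- It has $O(n/k)$ vertices.
- Each facet $f$ has $\mu(f^+)=O(k)$.
- Every closed halfspace $H$ that meets it has $\mu(H)\ge4k$.

Draw $nz$ independent points from $\mu/n$, where $z$ is a large multiple of $\log n$. Each is obtained by choosing a random index and taking the next unused training point with that index. With high probability, $O(\log n)$ training inputs suffice. By (T6), the number of these points in any halfspace $H$, divided by $z$, is within $\mu(H)/2+1$ of $\mu(H)$.

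Apply (T5) with parameter $7kz$, and let $K_k$ be the complement of the union of the resulting halfspaces. The first two properties are immediate. For the third, any point of a closed halfspace of mass below $4k$ also lies in a nonvertical open halfspace of mass below $4k$, and so is not in $K_k$. The third property makes $K_k$ bounded. It has an interior because it contains a neighbourhood of a centerpoint of $\mu$.

A cell of rank $j$ is *terminal* if it is a leaf, or if its interior is beyond a single facet of some $K_k$ with $k\le j$. In the second case we store that facet with the cell.

### 4.3 Probes

A *probe* is given by a point $x$ and a sign. It assigns to each point $y$ the value
$$\varphi(y)=(-\text{distance from $y$ to the vertical line through }x,\ \pm y_3),$$
and values are ordered lexicographically. Let $\varphi(S)$ be the maximum of $\varphi$ over $\operatorname{conv}S$, with $\varphi(\emptyset)=-\infty$. Then $x\in\operatorname{conv}S$ if and only if $\varphi(S)\ge\varphi(x)$ for both probes at $x$.

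The maximum is attained at a unique point. The vertices of the smallest face containing that point form the *basis* of $S$. In general position there are at most three of them.

We also define an open halfspace $H(S)$ that misses $\operatorname{conv}S$. If the vertical line meets $\operatorname{conv}S$, then $H(S)$ lies above or below the plane of the basis, according to the sign. Otherwise, $H(S)$ contains the line, and its boundary passes through the maximizer orthogonally to the shortest segment from the maximizer to the line. In general position, adding points to $S$ preserves the value and the basis exactly when none of them is in $H(S)$.

The next lemma is a version of the Clarkson–Shor sampling bound [14].

**Lemma 4.** *Let $\varphi$ be a probe determined by $p_i$. Suppose that $S=P_{-i}$, or that $S=P$ and only finitely many probes can occur. Then the closure of $H(S)$ meets $K_k$ with probability $O(e^{-2k})$.*

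*Proof.* Condition on $p_i$. For a set $I$ of at most three indices of $S$, let $\chi_I$ indicate that the points $p_I$ form their own basis. Given $p_I$, let $d_e$ be the conditional probability that $p_e\in H(p_I)$. Keep each point of $S$ independently with probability $1/2$. The kept set has at most one basis, so
$$\sum_I2^{-|I|}\,\mathbb E\Big[\chi_I\prod_{e\notin I}(1-d_e/2)\Big]\le1.$$
If $\mu(H(p_I))\ge4k$, then $\sum_{e\notin I}d_e\ge4k-4$. Since $1-d\le(1-d/2)\exp(-d/2)$,
$$\Pr(\mu(H(S))\ge4k)=\sum_I\mathbb E\Big[\chi_I\,\mathbf 1_{\mu(H(p_I))\ge4k}\prod_{e\notin I}(1-d_e)\Big]\le8\exp(2-2k).$$
The third property of the core completes the proof. ∎

### 4.4 A Lower Bound for Decision Trees

We first replace multilinear tests by comparisons of one point with a fixed plane. Clarkson *et al.* [13] did this for their planar tests. The induction below resembles one of Bukh and Hubard [5].

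**Lemma 5.** *There is a possibly infinite tree of point–plane comparisons, of expected depth $O(\mathrm{OPT})$, whose leaf almost surely determines the facets of $\operatorname{conv}P$. Let $R_i$ be the polyhedron defined by the comparisons made with $p_i$. Almost surely, $R_i\subseteq\operatorname{conv}P_{-i}$ for every nonextreme $p_i$.*

*Proof.* Let $f$ be multilinear in $r$ independent, absolutely continuous points, and let $\delta>0$. We claim that a bounded number of comparisons, depending only on $r$ and $\delta$, achieves the following with probability at least $1-\delta$: on the whole product of the resulting polyhedra, either $f\ge0$ or $f\le0$.

The case $r=0$ is trivial. For $r>0$, apply (T4) recursively to the distribution of $p_r$, to a depth $d$ with $(7/8)^d\le\delta/2$, and locate $p_r$. Given the other points, $f$ is affine in $p_r$. With probability at least $1-\delta/2$, it does not change sign on the part containing $p_r$. Say it is nonnegative there.

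That part is generated by boundedly many points and directions. Substitute each generating point into $f$, and each generating direction into the part of $f$ that is linear in $p_r$. This gives multilinear functions of $p_1,\dots,p_{r-1}$ that are nonnegative at the actual input. Apply the induction hypothesis to each, with total failure probability $\delta/2$. Each function is either identically zero or almost surely nonzero. So on success, all of them are nonnegative on the product, and hence so is $f$. This proves the claim.

Take a multilinear tree of expected depth at most $2\,\mathrm{OPT}$. Simulate each test by applying the claim with $\delta=1/2$ until it succeeds. This is possible because the points remain independent and absolutely continuous given the comparisons so far. Each test costs $O(1)$ expected comparisons.

At a leaf, Lebesgue-almost every input in $\prod_iR_i$ follows the same path in the original tree, and so has the same hull structure. If $p_i$ is nonextreme, then by Fubini's theorem, almost surely almost every point of $R_i$ lies in $\operatorname{conv}P_{-i}$. This set is closed, so it contains $R_i$. ∎

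Next we show that the trees $T_i$ separate the input cheaply from any family of planes of low entropy, even when the planes depend on the input.

**Lemma 6.** *Let $Y$ be a discrete function of $P$, and let $\Pi_i(Y)$ be a finite set of planes for each $i$. Let $\tau_i$ be the least depth at which the cell of $T_i$ containing $p_i$ is a leaf or is crossed by no plane of $\Pi_i(Y)$. Then*
$$\mathbb E\sum_i\tau_i=O\Big(n+\operatorname{Ent}(Y)+\mathbb E\sum_i|\Pi_i(Y)|\Big).$$

*Proof.* For a fixed value $y$, define $\tau_i^y$ in the same way using $\Pi_i(y)$. These variables are independent, and (2) gives $\mathbb E[1.1^{\tau_i^y}]\le C(1+|\Pi_i(y)|)$ for a constant $C$. Hence
$$\mathbb E\big[1.1^{\sum_i\tau_i}\mid Y=y\big]\le\frac{1}{\Pr(Y=y)}\prod_iC(1+|\Pi_i(y)|).$$
Take logarithms, apply Jensen's inequality, and average over $y$. ∎

These lemmas yield the lower bound that the algorithm will match.

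**Lemma 7.**
$$\sum_{i=1}^n\sum_{j<J}2^j\Pr\big(\Delta_i^j\text{ is nonterminal and }\Delta_i^j\not\subseteq\operatorname{conv}P_{-i}\big)=O(\mathrm{OPT}).$$

*Proof.* Run the tree of Lemma 5, and then assign core facets to the extreme points as follows. Let $V$ be the set of unassigned extreme points. For $k=1,2,4,\dots$ up to $J$, compute $\operatorname{conv}(V\cup K_k)$. For every point of $V$ that is a vertex of this hull, Lemma 1(b) gives a facet of $K_k$ that the point is beyond. Assign it that facet, remove it from $V$, and update $\operatorname{conv}V$ by (T2). Step $k$ takes expected time $O(|V|+n/k)$.

If $p_i$ is extreme, then $p_i\in H(P_{-i})$ for one of the two probes at $p_i$. If that halfspace misses $K_k$, then $p_i$ is assigned by the end of step $k$. Lemma 4 therefore gives
$$\Pr(p_i\text{ is extreme and unassigned after step }k)=O(e^{-2k}).\tag{3}$$
So the assignment takes $O(n)$ expected time. Fix its random bits so that this remains true. Let $Y$ record all decisions made by the tree and by the assignment. Then $\operatorname{Ent}(Y)=O(\mathrm{OPT})$.

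For nonextreme $p_i$, let $\Pi_i(Y)$ contain the planes compared with $p_i$ in the tree. For extreme $p_i$, let it contain the plane of the assigned facet, if there is one. Lemma 6 gives $\mathbb E\sum_i\tau_i=O(\mathrm{OPT})$.

Suppose that $2^j>\tau_i$ and that $\Delta_i^j$ is not a leaf. If $p_i$ is nonextreme, then $\Delta_i^j\subseteq R_i\subseteq\operatorname{conv}P_{-i}$. If $p_i$ was assigned in a step $k\le j$, then $\Delta_i^j$ is terminal. By (3), the probability in the statement is thus at most $\Pr(\tau_i\ge2^j)+O(e^{-j})$. Multiplying by $2^j$ and summing gives $O(n+\mathbb E\sum_i\tau_i)$. ∎

## 5 Self-Improving Convex Hulls

### 5.1 Enclosures

Lemma 2 needs its test points to be vertices of a few polytopes. We arrange this by replacing each cell with a slightly larger set.

For each $j<J$, colour the indices independently and uniformly with $4^j$ colours. Take two sequences of $4^j$ fresh training inputs. For each sequence, each colour, and each power of two $M\le4^j$, form a polytope $Z$ as follows: delete the points of that colour from the first $M$ inputs, and intersect the $M$ hulls. There are $2^{O(j+1)}$ such polytopes, of total size $n2^{O(j+1)}$. Preprocess those with an interior by Lemma 3.

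Let $\Delta$ be a nonterminal cell of rank $j$ in $T_i$. Among the polytopes $Z$ for the colour of $i$ that contain $\Delta$, choose one with the largest $M$, preferring the first sequence. If there is none, set $M=0$; then $\Delta$ has no enclosure.

Otherwise $\Delta$ is a tetrahedron. From each of its vertices, move both ways along a line until a facet plane of one of the $M$ hulls blocks the motion. From each endpoint, do the same within the blocking plane, and then once more within the line where the two blocking planes meet. Directions and ties are decided by a fixed rule that depends only on the planes, with ties going to the lexicographically first one. This procedure uses at most $4(2+4+8)=56$ blocking planes. It produces at most 32 vertices of $Z$ whose hull contains $\Delta$. We call this set the *enclosure* of $\Delta$.

We say that $\Delta$ *fits* in a convex set if it has an enclosure and the set contains that enclosure.

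**Lemma 8.** *For a fixed nonterminal cell $\Delta$ of rank $j$ in $T_i$, over the choice of $P$ and the enclosures,*
$$\Pr(\Delta\text{ does not fit in }\operatorname{conv}P_{-i})=O\big(\Pr(\Delta\not\subseteq\operatorname{conv}P_{-i})+4^{-j}\big).$$

*Proof.* Let $P'$ be $P$ without the points of the colour of $i$. Let $\pi$ be the probability, given the colouring, that $\Delta\not\subseteq\operatorname{conv}P'$. If $\Delta\subseteq\operatorname{conv}P_{-i}$, then 16 points of $P_{-i}$ already contain $\Delta$ in their hull. Hence
$$\mathbb E\pi\le\Pr(\Delta\not\subseteq\operatorname{conv}P_{-i})+16\cdot4^{-j}.$$

Fix the colouring. Condition on which training hulls contain $\Delta$, and on $\Delta\subseteq\operatorname{conv}P'$. The $M$ chosen hulls and $\operatorname{conv}P'$ are then independent and identically distributed. If $M\ge1$, run the procedure on all $M+1$ hulls. By symmetry, $\operatorname{conv}P'$ supplies a blocking plane with probability at most $56/(M+1)$. If it supplies none, the procedure returns the original enclosure, which thus lies in $\operatorname{conv}P'$. Including the case $M=0$, the probability of not fitting is at most $\pi+56\,\mathbb E[1/(M+1)]$.

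The two sequences are independent, so $\Pr(M<t)\le(t\pi)^2$ for every power of two $t\le4^j$. Summing over these values,
$$\mathbb E\frac1{M+1}\le4^{-j}+\sum_t\frac2t\min\{1,(t\pi)^2\}=O(4^{-j}+\pi).\qquad∎$$

### 5.2 The Algorithm

Put $\lambda=2^{13}$ and $s^*=\lceil12\log\log n\rceil$. Let $k(s)$ be the power of two in $[s,2s)$.

For each $s\le s^*$ and $c\le\lambda s$, take a fresh sequence of training inputs. The *$(s,c)$-representative* of a nonterminal cell of $T_i$ is the first sample of $p_i$ in that sequence that lies in the cell. If the representative is outside $K_{k(s)}$, we store with it a facet that it is beyond. We analyse these sequences as though they were infinite. Every nonterminal cell has probability at least $99\eta$, so with probability at least $1-n^{-5}$ only the first $\lceil n^{\varepsilon/2}\rceil$ inputs of each sequence are used. This completes the training.

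On a new input, each point has a current rank and cell, and is *active*, *discarded*, or *resolved*. Initially all points are active with rank 0. The algorithm runs in stages $s=1,\dots,s^*$. Let $A_s$ be the set of points resolved before stage $s$. Its hull is represented by one polytope for each earlier stage. Stage $s$ has three steps.

1. For $c=1,\dots,\lambda s$, let $Y^c$ be the $(s,c)$-representatives of the current cells of the active points. Compute $\operatorname{conv}(Y^c\setminus K_{k(s)})$ by Lemma 3(b), and its inner hierarchy. Define, but do not compute,
$$W^c=\operatorname{conv}(A_s\cup Y^c\cup K_{k(s)}).$$
2. For $j=0,\dots,J-1$, process the active points whose current rank is $j$. Group their enclosures by the polytope $Z$ they came from, and apply Lemma 3(a) to each group. Use Lemma 2 to test them against $\operatorname{conv}A_s$ and each $W^c$. Then treat each point as follows.
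   - If its cell fits in $\operatorname{conv}A_s$, discard it.
   - Otherwise, if its cell fits in all but at most $s$ of the $W^c$, let it *wait* for the next stage.
   - Otherwise, *advance* it to rank $j+1$ by searching its tree. If the new cell is terminal, the point is resolved.
3. Compute the hull of the points resolved in this stage, and its inner hierarchy. For points in leaves, use an $O(n\log n)$ algorithm. Group the other points by the core of their stored facet, and apply Lemma 3(b) to each group. Merge the groups in order of decreasing $k$, and then merge in the hull of the points in leaves.

After the last stage, compute the hull of the remaining active points directly. Merge into it the polytopes of stages $s^*,\dots,1$, in that order. Every discarded point lies in the hull of resolved input points, so the result is $\operatorname{conv}P$.

Let $\mathcal F_s$ be the information consisting of the enclosures, the representatives of earlier stages, all cells visited before stage $s$, and the coordinates of $A_s$. Moving an unresolved point within its current cell changes none of this information. So, given $\mathcal F_s$, the unresolved points are independent, and each has its original distribution conditioned on its cell.

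The *ghost* $P^c$ of stage $s$ is obtained from $P$ by replacing every active or discarded point with the $(s,c)$-representative of its cell at the start of the stage. Discarded cells lie in $\operatorname{conv}A_s$. We therefore have the following property.

> **(G)** Given $\mathcal F_s$, the inputs $P,P^1,\dots,P^{\lambda s}$ are independent and identically distributed, each with independent points. Moreover, $W^c=\operatorname{conv}(P^c\cup K_{k(s)})$.

In the next two subsections, expectations are over the input, the enclosures, and the representatives.

### 5.3 The Cost of Refinement

Let $j_i$ be the final rank of $p_i$, and put $\Lambda=\sum_i2^{j_i}$. All searches in the trees $T_i$ together take $O(\Lambda)$ time.

**Lemma 9.** $\mathbb E\Lambda=O(\mathrm{OPT})$.

*Proof.* Fix $i$ and $j<J$. Condition on the enclosures and on a value of $p_i$ for which $\Delta_i^j$ is nonterminal. The sequence
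$$\pi_s=\Pr(\Delta_i^j\text{ does not fit in }\operatorname{conv}P_{-i}\mid\mathcal F_s,p_i)$$
is a nonnegative martingale. It exceeds $\theta=2^{-\lambda-1}$ at some stage with probability at most $\pi_1/\theta$.

For $p_i$ to advance from rank $j$ in stage $s$, the cell $\Delta_i^j$ must fail to fit in $\operatorname{conv}P^c_{-i}$ for at least $s+1$ ghosts. By (G), given $\mathcal F_s$ and $p_i$, these failures are independent and each has probability $\pi_s$. When $\pi_s\le\theta$, the conditional probability of $s+1$ failures is at most
$$2^{\lambda s}\pi_s^{s+1}\le2^{-s}\pi_s.$$
Since $\mathbb E\pi_s=\pi_1$, the probability of ever advancing from rank $j$ is at most $(1+1/\theta)\pi_1$.

Now remove the conditioning. The point $p_i$ is independent of $P_{-i}$ and the enclosures, so Lemma 8 gives
$$\Pr(j_i>j)=O\Big(\Pr\big(\Delta_i^j\text{ is nonterminal and }\Delta_i^j\not\subseteq\operatorname{conv}P_{-i}\big)+4^{-j}\Big).$$
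Finally, $\mathbb E\,2^{j_i}=1+\sum_j2^j\Pr(j_i>j)$, and Lemma 7 bounds the sum over $i$. ∎

### 5.4 The Number of Active Points

It remains to control waiting. The reason a point cannot wait for long is that a basis has only three elements, and each stage is likely to resolve one of them.

**Lemma 10.** *Let $s+3\le s^*$, and let $E$ be the event that $p_i$ is active with rank $j$ at the start of stage $s$. The probability that $E$ occurs and $p_i$ is still active with rank $j$ after stage $s+3$ is at most $\Pr(E)/4+O(2^{-s})$.*

*Proof.* A cell without an enclosure never waits, so we may restrict $E$ to the case where $\Delta_i^j$ has one. Its enclosure defines at most 64 probes. Number them, and consider one of them, $\varphi$. On $E$, this probe is determined by $\mathcal F_s$.

Say that an *error* occurs if, in some stage $t\in[s,s+3]$, the closure of $H(P^c)$ meets $K_{k(t)}$ for some ghost $P^c$. By (G), each ghost has the same joint law with $E$ and $\varphi$ as $P$ does. Once the enclosures are fixed, $\varphi$ is determined by $p_i$ and ranges over a finite set. Lemma 4 thus shows that $E$ and an error occur together with probability $O(se^{-2s})=O(2^{-s})$. In the absence of an error, $\varphi(W^c)=\varphi(P^c)$ for all ghosts of these stages.

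Call the input, or a ghost, *open* at stage $t$ if its value exceeds $\varphi(A_t)$. Equivalently, its basis is not contained in $A_t$. Say that stage $t$ *stalls* if $P$ is open at stage $t$ and no point of its basis is resolved during that stage.

Suppose stage $t$ stalls and there is no error. Basis points are extreme, so they are never discarded. Each unresolved basis point therefore ends the stage waiting, and lies in all but at most $t$ of the $W^c$. Thus all but at most $3t$ of the $W^c$ contain the whole basis. It follows that $P$ is open and at most $3t$ ghosts have a smaller value.

The value of an open input depends on an unresolved point with a density, so it has no atoms given $\mathcal F_t$. The open members of $P,P^1,\dots,P^{\lambda t}$ therefore have distinct values. At most $3t+1$ of these inputs can be open and have at most $3t$ others below them. By symmetry,
$$\Pr(E\text{ and stage }t\text{ stalls})\le\frac{3t+1}{\lambda t+1}\Pr(E)+O(2^{-s})\le\frac4\lambda\Pr(E)+O(2^{-s}).$$

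If $P$ is open at stage $s+3$, then at most two points of its basis have been resolved. So one of the stages $s,s+1,s+2$ stalled, and
$$\Pr(E\text{ and }P\text{ is open at stage }s+3)\le\frac{12}\lambda\Pr(E)+O(2^{-s}).\tag{4}$$

Finally, suppose that $p_i$ waits with rank $j$ in stage $s+3$. Some point $x$ of its enclosure is outside $\operatorname{conv}A_{s+3}$ but inside at least half of the $W^c$. For one of the probes at $x$, we have $\varphi(A_{s+3})<\varphi(x)\le\varphi(W^c)$ for all those $c$. Unless there is an error, at least half of the ghosts are then open for this probe. By (G) and Markov's inequality, this happens together with $E$ with probability at most twice the bound in (4). A union bound over the 64 probes gives $(1536/\lambda)\Pr(E)+O(2^{-s})$, and $1536/\lambda<1/4$. ∎

Let $m_s$ be the number of points active at the start of stage $s$, and let $m_{s^*+1}$ be the number active at the end.

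**Lemma 11.** $\mathbb E\,m_s=O(2^{-s/12}\,\mathrm{OPT})$ *for* $1\le s\le s^*+1$.

*Proof.* Give each active point of rank $j$ the weight $4^{-j}$, and let $\Psi_s$ be the expected total weight at the start of stage $s$. A point that advances loses a factor of at least four in weight. Together with Lemma 10, this gives
$$\Psi_{s+4}\le\Psi_s/4+\Psi_s/4+O(n2^{-s}).$$
Hence $\Psi_s=O(n2^{-s/4})$.

At the start of stage $s$, the expected number of active points of rank at most $s/12$ is at most $2^{s/6}\Psi_s$. The number of points of larger rank is at most $2^{-s/12}\Lambda$. Lemma 9 completes the proof. ∎

### 5.5 The Running Time

We can now state the main result.

**Theorem 1.** *Fix $\varepsilon\in(0,1)$, and let $D$ be an unknown product of $n$ absolutely continuous distributions on $\mathbb R^3$. From $O(n^\varepsilon)$ independent training inputs, one can build in polynomial time a data structure of size $O(n^{1+\varepsilon})$ that computes convex hulls in $O(n\log n)$ worst-case time. With probability at least $1-1/n$ over the training, its expected running time on an input from $D$ is*
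$$O(\mathrm{OPT}/\varepsilon),$$
*where $\mathrm{OPT}$ is the infimum of the expected depth, under $D$, of a multilinear decision tree for the convex hull.*

*Proof.* We first bound the time averaged over both the training and the input.

Every use of Lemma 3(b) involves a core $K_k$ and a subset of $P$ or of a ghost. Both have distribution $D$. For each triangle $\sigma$, the number of their points in conflict with $\sigma$ is a sum of independent indicators with mean $O(k)$. Hence $\mathbb E\kappa^3=O(k^{18})$. By Hölder's inequality, a call on a random number $m$ of points takes expected time
$$O\big(k^{12}(\mathbb E m)^{1/4}n^{3/4}\big).\tag{5}$$

*Step 1.* Stage $s$ makes $\lambda s$ such calls, with $k<2s$ and $m\le m_s$. By Lemma 11 and $n=O(\mathrm{OPT})$, they cost $O(\sum_ss^{13}2^{-s/48}\,\mathrm{OPT})=O(\mathrm{OPT})$ in total. The hierarchies take linear time.

*Step 2.* Let $m_{s,j}$ be the number of points processed with rank $j$ in stage $s$. Then $m_{s,j}\le\min\{m_s,2^{-j}\Lambda\}$, so
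$$\mathbb E\,m_{s,j}=O(2^{-s/24-j/2}\,\mathrm{OPT}).$$
By concavity, the calls to Lemma 3(a) cost $O(m_{s,j}(j+\log(2n/m_{s,j})))$. There are $O(s)$ calls to Lemma 2, each with $t=O(s)$ and $\log g=O(j+1)$. The cost for the pair $(s,j)$ is therefore
$$O\big(s^3(j+1)\,m_{s,j}^\beta n^{1-\beta}\big).$$
By Jensen's inequality, the expectations sum to $O(\mathrm{OPT})$. The tree searches cost $O(\mathrm{OPT})$ by Lemma 9.

*Step 3.* A point resolved through $K_k$ has rank at least $k$. So at most $\min\{m_s,2^{-k}\Lambda\}$ points use $K_k$ in stage $s$. The bounds (5) again sum to $O(\mathrm{OPT})$. So do the merges, since each such point takes part in $O(k)$ of them.

A point in a leaf costs $O(\log n)$. If the leaf is not light, the point has rank $J$, and its cost is $O(2^J/\varepsilon)$. These points cost $O(\Lambda/\varepsilon)$ in total. Points in light leaves have expected total cost $O(n^{1-\varepsilon/10}\log n)=O(n)$.

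*The final hull.* The points still active cost $O(\mathbb E\,m_{s^*+1}\log n)=O(\mathrm{OPT})$, by the choice of $s^*$. The final merges cost $O(\sum_ss\,\mathbb E\,m_s)=O(\mathrm{OPT})$.

The expected total is thus $O(\mathrm{OPT}/\varepsilon)$. We interleave the algorithm with a worst-case $O(n\log n)$ algorithm, and use the latter alone if a training step cannot be completed. The sampling assumptions fail with probability $O(n^{-3})$, which then contributes $O(1)$ to the expectation. Correctness does not depend on the accuracy of the estimates.

By Markov's inequality, one training run yields a structure with expected time $O(\mathrm{OPT}/\varepsilon)$ with probability at least $1/2$. Build $O(\log n)$ independent structures, time each on $O(\log^2n)$ further inputs, and keep the fastest. All running times lie between $\Omega(n)$ and $O(n\log n)$, so Chernoff bounds show that every mean is estimated within a factor of two with probability $1-n^{-2}$. This gives the stated success probability.

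The training uses $n^{\varepsilon/2}\log^{O(1)}n$ inputs. The trees have at most $n^{1+\varepsilon/10}$ cells, each storing $\log^{O(1)}n$ words. The cores and the polytopes $Z$ take $n\log^{O(1)}n$ space. All of these are built in polynomial time. ∎
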